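\documentclass[twoside,12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Ft}{\mathbb F_2}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pe}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\tm}{\widetilde m}
\newcommand{\err}{\operatorname{err}}

\title{Subspaces in sumsets just below density one half}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sumset, niveau set, separation, sunflower, Poincar\'e inequality}
\subjclass[2020]{11B30, 05D05}

\begin{document}

\begin{abstract}
If $A\subseteq\Ft^n$ has density above $1/2$, then $A+A$ is the whole space. It
is shown that if the density is at least $1/2-K/\sqrt n$ and $n$ is large in
terms of $K$, then $A+A$ contains a linear subspace of codimension at most
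$\lceil 2500K\rceil$. This answers a question of Sanders in its strong, linear
form. The bound is best possible up to the constant factor, as Hamming balls
show. The proof rests on a Poincar\'e-type inequality for sets that meet every
subspace of a given codimension.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{density} of a set $A\subseteq\Ft^n$ is $|A|/2^n$, and its
\emph{sumset} is $A+A=\{x+y: x,y\in A\}$. A linear form $\gamma$
\emph{separates} a vector $s$ from $0$ if $\gamma(s)=1$. Thus $A+A$ contains a
subspace of codimension at most $d$ exactly when some $d$ linear forms suffice
to separate all vectors outside $A+A$ from $0$.

If the density exceeds $1/2$, then $A$ meets each of its translates, so
$A+A=\Ft^n$ and there is nothing to separate. At density $1/2$ one form may be
needed, since $A$ can be a hyperplane. How fast does the number of forms grow as
the density decreases further?

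The search for large subspaces in $A+A$ was proposed by Green \cite{Gr05} as a
model for Bourgain's problem on long progressions in sumsets \cite{Bou90}; see
also \cite[Problem 51]{Gr100} and the recent account in \cite{JK26}. The problem
is special to two summands. With four summands, bounded codimension is available
at every fixed density; see \cite{Fei26,HKL26} for recent bounds. For two
summands, the obstruction is Green's version of Ruzsa's \emph{niveau sets}
\cite{Ru91}.

\begin{prop}[Ruzsa, Green]\label{prop:niveau}
For $n>d\ge1$ there is a set $A\subseteq\Ft^n$ of density at least
$1/2-d/\sqrt n$ such that $A+A$ contains no affine subspace of codimension $d$.
\end{prop}

In the other direction, Sanders \cite{Sa11} proved that density above
$1/2-\delta$ guarantees a subspace of codimension $O(n/\log(1/\delta))$, and a
subspace of codimension one if $\delta\le2^{-9}/\sqrt n$. He asked
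\cite[Question 5.1]{Sa11} whether $\delta=K/\sqrt n$ guarantees a codimension
bounded in terms of $K$. He noted that the bound cannot be sublinear in $K$, and
that a linear bound may be hard to prove, while a quadratic one might be more
accessible. Our main theorem gives the linear bound.

\begin{thm}\label{thm:main}
For every positive integer $d$ there is an $n_0(d)$ with the following property.
If $n\ge n_0(d)$ and $A\subseteq\Ft^n$ has density at least
\[
\frac12-\frac{d}{2500\sqrt n},
\]
then $A+A$ contains a linear subspace of codimension at most $d$.
\end{thm}

For $K>0$, let $r(K,n)$ be the smallest integer $r$ such that the sumset of
every nonempty set of density at least $1/2-K/\sqrt n$ contains a subspace of
codimension at most $r$. By Proposition~\ref{prop:niveau} (or the example of a
hyperplane, if $K<1$) and Theorem~\ref{thm:main}, for all sufficiently large $n$
we have
\[
K<r(K,n)\le\lceil2500K\rceil .
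\]
As $r(K,n)\le n$, it also follows that $r(K,n)$ is bounded by a function of $K$
for all $n$. We have not optimized the constant. Our $n_0(d)$ is very large, and
the theorem says nothing about densities bounded away from $1/2$.

Theorem~\ref{thm:main} is deduced from an inequality for Lipschitz functions.

\begin{defn}
Let $G$ be a finite vector space over $\Ft$ and fix a nonzero $z\in G$. A linear
form $\gamma$ is \emph{odd} if $\gamma(z)=1$, and a function
$F:G\to\mathbb R$ is \emph{odd} if $F(x+z)=-F(x)$ for all $x$. A set
$T\subseteq G$ is \emph{$d$-blocking} if for any odd forms
$\gamma_1,\ldots,\gamma_d$ there is a $t\in T$ with
$\gamma_1(t)=\dots=\gamma_d(t)=1$. We call $F$ \emph{$T$-Lipschitz} if
$|F(x+t)-F(x)|\le1$ for all $x\in G$ and $t\in T$.
\end{defn}

\begin{thm}\label{thm:poincare}
Let $n$ be sufficiently large in terms of $d$, let $\dim G\le n$, and let
$T\subseteq G$ be $d$-blocking. Then every odd $T$-Lipschitz function $F$
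satisfies
\[
\Ex_{x\in G}F(x)^2\le\frac{200\,n}{d^2}.
\]
\end{thm}

This is also tight up to the constant. Let $z\in\Ft^n$ be the all-ones vector,
let $T$ be the Hamming ball of radius $d$ about $0$, and let
$F(x)=\frac1{2d}\sum_i(-1)^{x_i}$. Then $\Ex F^2=n/(4d^2)$. The point of the
theorem is that a blocking set need not contain any such ball.

A related problem appears in the work of L\'angi, Nasz\'odi, Pach, Tardos and T\'oth
\cite{LNPTT}, who select small separating subfamilies from dense families of
sets. Two of their arguments have analogues here. The first, which they credit to
M\'esz\'aros, is that a dense part of a binary vector space spans it, so that one
can do the separating with a basis chosen from that part. Lemma~\ref{lem:span}
loosely resembles this. The second is that the petals of a sunflower behave independently with
respect to a random set. This drives Lemma~\ref{lem:sunflower}. The way we turn
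disjoint petals into a bound on dimension goes back to Katz and Trevisan
\cite{KT00}. The use of Pl\"unnecke's inequality with ratio close to $1$ is due
to Sanders \cite{Sa11}, and we follow Petridis's proof \cite{Pe12} of that
inequality.

Section~\ref{sec:main} derives Theorem~\ref{thm:main} from
Theorem~\ref{thm:poincare}, which is proved in Section~\ref{sec:poincare}. In
Section~\ref{sec:one} we note that for $d=1$ the niveau sets are exactly
extremal.

\section{Proofs of Proposition~\ref{prop:niveau} and
Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Proposition~\ref{prop:niveau}]
Let $A$ consist of the vectors of Hamming weight less than $(n-d)/2$. There are
at most $d+1$ weights in the interval $[(n-d)/2,(n+d)/2]$, and each is taken on a
set of density at most $1/\sqrt n$. By symmetry, $A$ has density at least
$1/2-(d+1)/(2\sqrt n)$. All vectors in $A+A$ have weight less than $n-d$. An
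affine subspace of codimension $d$ projects onto some $n-d$ coordinates, so it
contains a vector of weight at least $n-d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $G=\Ft^n$ and $\delta=d/(2500\sqrt n)$. We may assume $\delta\le1/650$.
Suppose that $S=G\setminus(A+A)$ meets every subspace of codimension at most $d$.
Fix $z\in S$ and let $T=S+z$. Then $z\neq0$ and $0\in T$. The common kernel of
any $d$ odd forms contains some $s\in S$, and all these forms are $1$ at $s+z$.
Hence $T$ is $d$-blocking.

As $A+S$ is disjoint from $A$, we have
\[
|A+T|=|A+S|\le\frac{1/2+\delta}{1/2-\delta}|A|\le(1+5\delta)|A|.
\]
Let $\lambda=1+10\delta$, and choose $X\subseteq A$ minimizing
$|X+T|-\lambda|X|$. Then
\[
-10\delta|X|\le|X+T|-\lambda|X|\le|A+T|-\lambda|A|\le-5\delta|A|,
\]
so $|X|\ge|A|/2\ge|G|/5$.

We claim that $|X+T+B|\le\lambda|X+B|$ for every $B\subseteq G$. This is clear
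for $B=\emptyset$. Add a new element $b$ to $B$, and let
$Y=\{x\in X:x+b\in X+B\}$. The set $X+B$ gains $|X|-|Y|$ elements. As
$Y+T+b\subseteq X+T+B$, the set $X+T+B$ gains at most $|X+T|-|Y+T|$ elements, and
this is at most $\lambda(|X|-|Y|)$ by the choice of $X$. The claim follows by
induction.

Consequently, the nested sets $X_0=X$, $X_{k+1}=X_k+T$ satisfy
$|X_k|\le\lambda^k|X|$. Let $L=\lfloor1/(25\delta)\rfloor\ge1/(26\delta)$. Then
$|X_L\setminus X|\le(e^{2/5}-1)|X|\le|X|/2$. The function
$g=\sum_{k=0}^{L-1}1_{X_k}$ is $T$-Lipschitz, equals $L$ on $X$, and vanishes
outside $X_L$. Hence
\[
F(x)=\frac{g(x)-g(x+z)}2
\]
is odd and $T$-Lipschitz. Since $z\notin A+A$, the set $X+z$ is disjoint from
$X$. So for at least half of the points $x\in X$ we have $x+z\notin X_L$, and at
these points $F(x)=L/2$. Therefore
\[
\Ex F^2\ge\frac{L^2}{40}>\frac1{30000\,\delta^2}>\frac{200\,n}{d^2},
\]
contradicting Theorem~\ref{thm:poincare}.
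\end{proof}

\section{Proof of Theorem~\ref{thm:poincare}}\label{sec:poincare}

We begin with an outline. Choose $d$ random forms according to the Fourier weight
of $F$, and take $t\in T$ on which all of them are $1$. We would like to say that
adding $t$ affects $F$ in $d$ unrelated places, that the $d$ effects can be given
the same sign, and that each has size about $(\Ex F^2/n)^{1/2}$. There are two
difficulties. No coordinates are given in which these places make sense. Also,
$t$ may have several ways to act on each form, and may choose them so that the
effects are never large at the same point of $G$.

The proof has four phases. In the first we write almost every relevant $t$ as a
short sum of generators from a list of length $O(n)$. In the second we split the
forms into components and measure, at each point, the cost of flipping a
component. In the third we show that the $d$ costs add up. In the fourth we choose
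the forms so that every way of flipping them is too expensive at some point.

We need two lemmas and a classical inequality.

\begin{lemma}\label{lem:span}
Consider a probability measure on a vector space over $\Ft$ of dimension at most
$n$, and take $100n$ independent samples. With probability at least $1-e^{-5n}$,
any $75n$ of the samples span a subspace of measure greater than $1/2$.
\end{lemma}

\begin{proof}
Otherwise at most $n$ of the samples span a subspace of measure at most $1/2$
that contains at least $74n$ of the other samples. There are at most $(100e)^n$
choices for the indices of the spanning samples. For each choice, Hoeffding's
inequality bounds the probability by $\exp(-2(24n)^2/(100n))\le e^{-11n}$.
\end{proof}

If $\Lambda$ is a graph on $\Omega$, then the \emph{components} of a set
$\gamma\subseteq\Omega$ are the vertex sets of the connected components of the
subgraph induced on $\gamma$. If $\Lambda$ has maximum degree at most $\Delta$,
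then a ball of radius $R$ has at most $(\Delta+1)^R$ points. In particular, there
are at most $|\Omega|2^{(\Delta+1)^D}$ connected sets of size at most $D$.

\begin{lemma}\label{lem:sunflower}
For all $C\ge1$ and $0<\varepsilon<1$ there is an integer $D$, and then for every
function $g:\mathbb N\to(0,1]$ there is an integer $\Delta_0$, such that the
following holds for all $n$. Let $|\Omega|\le Cn$, and let $\mu$ be a measure on
$2^\Omega$ of total mass at most $Cn$ with $\mu\{\gamma:i\in\gamma\}\le C$ for
all $i\in\Omega$. Then there are an integer $\Delta\le\Delta_0$, a graph
$\Lambda$ on $\Omega$ of maximum degree at most $\Delta$, a set
$Z\subseteq\Omega$ with $|Z|\le\varepsilon n$, and a subfamily $\G$ of the
support of $\mu$ with $\mu(2^\Omega\setminus\G)\le\varepsilon n$, such that
\begin{enumerate}
\item[(i)] the members of $\G$ have size at most $D$;
\item[(ii)] the members of $\G$ containing two given distinct nonadjacent points
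have total measure at most $g(\Delta)$;
\item[(iii)] for every component $c$ of a member of $\G$, there is a set
$\gamma$ in the support of $\mu$ with $\gamma\setminus Z=c\setminus Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Starting from the support of $\mu$, we discard four families, each of measure at
most $\varepsilon n/4$. Let $D=\lceil4C^2/\varepsilon\rceil$. Since
$\sum_\gamma\mu(\gamma)|\gamma|\le C^2n$, we can first discard the sets of size
greater than $D$. The \emph{codegree} of a pair of points is the measure of the
sets that contain it and survive this step.

Let $p=\varepsilon/(4C)$, and choose an integer $q$ with
$CD(1-p^D)^q\le\varepsilon/16$. Put $\tau_0=1$ and define recursively
\[
\Delta_k=\Big\lceil\frac{CD}{\tau_k}\Big\rceil,\qquad
w_k=\frac{\varepsilon}{4C\,2^{(\Delta_k+1)^D}},\qquad
\tau_{k+1}=\min\Big\{\frac{\tau_k}2,\ g(\Delta_k),\ \frac{w_k}{2qD}\Big\}.
\]
Each set contains at most $D^2$ pairs. Hence there is a
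$k<k_0=\lceil4CD^2/\varepsilon\rceil$ such that the sets containing a pair of
codegree in $[\tau_{k+1},\tau_k)$ have measure at most $\varepsilon n/4$. Discard
them, and call the remaining family $\G_0$. Let $\Lambda$ consist of the pairs of
codegree at least $\tau_k$. Its degrees are at most $\Delta=\Delta_k$, and we can
take $\Delta_0=\Delta_{k_0}$. A nonadjacent pair inside a member of $\G_0$ has
codegree less than $\tau_{k+1}$, which gives (ii).

Call $c$ \emph{popular} if the members of $\G_0$ having $c$ as a component have
measure at least $w_k$. By the count of connected sets, we can discard the
members that have an unpopular component.

For a popular $c$ there are $\gamma_1,\ldots,\gamma_q\in\G_0$, not necessarily
distinct, that have $c$ as a component and whose \emph{petals}
$\gamma_j\setminus c$ are pairwise disjoint. Indeed, choose them one by one. The
earlier petals cover at most $qD$ points, none of them adjacent to $c$. So they
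rule out candidates of total measure at most $qD\tau_{k+1}<w_k$.

Put each point into $Z$ independently with probability $p$. The probability that
none of the $q$ petals of $c$ lies in $Z$ is at most $(1-p^D)^q$. The members of
$\G_0$ having a popular component for which this happens thus have expected
measure at most $\varepsilon n/16$, while $\Ex|Z|\le\varepsilon n/4$. By Markov's
inequality, we can fix $Z$ so that this measure is at most $\varepsilon n/4$ and
$|Z|\le\varepsilon n$. Discarding these members leaves a family $\G$ satisfying
(iii).
\end{proof}

\begin{thm}[Bonami \cite{Bon70}]\label{thm:bonami}
If $P$ is a real multilinear polynomial of degree at most $k$ in independent
uniform signs, then $\|P\|_4\le3^{k/2}\|P\|_2$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
No odd form vanishes on $T$, so $z$ lies in the span of $T$. Considering $F$ on
each coset of this span separately, we may assume that $T$ spans $G$.

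Write $F=\sum_\gamma\widehat F(\gamma)\chi_\gamma$, where
$\chi_\gamma(x)=(-1)^{\gamma(x)}$, and put $m(\gamma)=\widehat F(\gamma)^2$. The
measure $m$ is supported on odd forms and has total mass $V=\Ex F^2$. Suppose,
for a contradiction, that $V>200n/d^2$. By Parseval's identity,
\begin{equation}\label{eq:light}
m\{\gamma:\gamma(t)=1\}=\Ex_x\Big(\frac{F(x)-F(x+t)}2\Big)^2\le\frac14
\qquad(t\in T).
\end{equation}
Fix a basis of $G$ contained in $T$, and let $\deg\gamma$ be the number of basis
vectors on which $\gamma$ is $1$. By \eqref{eq:light},
\begin{equation}\label{eq:deg}
V\le\sum_\gamma m(\gamma)\deg\gamma\le\frac n4 .
\end{equation}
Set
\[
\beta_0=\frac1{16\,d^4\,9^{d^2}},\qquad
\beta=\frac14\Big(\frac{\beta_0}{d+2}\Big)^{d^2}.
\]
All constants below, including those in the $O$-notation, depend only on $d$.

Let $\Gamma=(\gamma_1,\ldots,\gamma_d)$ consist of independent samples from
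$m/V$. For each value of $\Gamma$, fix $t(\Gamma)\in T$ on which all the
$\gamma_a$ are $1$.

\medskip
\noindent\emph{First phase: short sums.}
We construct a subspace $H\le G$, a list $(e_i)_{i\in\Omega}$ of elements of
$T$, and, for some of the tuples $\Gamma$, a set $I(\Gamma)\subseteq\Omega$. For
a suitable integer constant $M\ge1$, they will have the following properties.
\begin{enumerate}
\item[(a)] The space $H^\perp$ of forms vanishing on $H$ has $m(H^\perp)\ge V/2$.
\item[(b)] $|\Omega|\le Mn$, and the $e_i$ span $G$.
\item[(c)] $I(\Gamma)$ is defined with probability at least $1-\beta^d/4$. When
it is defined, $|I(\Gamma)|\le M$ and $t(\Gamma)+\sum_{i\in I(\Gamma)}e_i\in H$.
\item[(d)] $\Pe(i\in I(\Gamma))\le d^2/n$ for every $i\in\Omega$.
\end{enumerate}

Take samples $\sigma_1,\ldots,\sigma_{100n}$ from $m/V$, independent of each
other and of $\Gamma$. Call $j$ \emph{heavy} if
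$\Pe_\Gamma(\sigma_j(t(\Gamma))=1)>d^2/n$. By \eqref{eq:light}, the expectation
of this probability over $\sigma_j$ is at most $1/(4V)<d^2/(800n)$. The expected
number of heavy indices is therefore at most $n/8$. Fix the samples so that at
most $n$ indices are heavy and the conclusion of Lemma~\ref{lem:span} holds.

Define the \emph{trace} of $t\in G$ as the set of non-heavy $j$ with
$\sigma_j(t)=1$. Apply Lemma~\ref{lem:sunflower} to $n$ times the distribution of
the trace of $t(\Gamma)$, with $C=100d^2$, $\varepsilon=\beta^d/4$ and $g=1$. We
obtain a graph, a set $Z_1$ and a family $\G_1$. Let $H$ be the common kernel of
the $\sigma_j$ with $j$ non-heavy and outside $Z_1$. There are at least $98n$
such indices, so (a) holds.

For each set $c$ that is a component of a member of $\G_1$, use (iii) to choose
$e_c\in T$ whose trace agrees with $c$ outside $Z_1$. Our list consists of these
$O(n)$ elements, together with the fixed basis. If the trace of $t(\Gamma)$
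belongs to $\G_1$, let $I(\Gamma)$ be the set of its components. They partition
the trace, so $t(\Gamma)+\sum_{c\in I(\Gamma)}e_c\in H$. This gives (b) and (c).
Property (d) holds because the points of a component are not heavy.

\medskip
\noindent\emph{Second phase: components and costs.}
From now on we identify a form $\gamma$ with the set
$\{i\in\Omega:\gamma(e_i)=1\}$, and subsets of $\Omega$ with vectors of
$\Ft^\Omega$. By (b), the first identification is an injective linear map. For
any $c\subseteq\Omega$ and $y\in\Ft^\Omega$, write
$\chi_c(y)=(-1)^{|c\cap y|}$. Let $\pi(y)=\sum_{i\in y}e_i$ and
$\eta=1/(2Md^2)$, and define $f:\Ft^\Omega\to\mathbb R$ by
\[
f=\sum_{\gamma\in H^\perp}\widehat f(\gamma)\chi_\gamma,\qquad
\widehat f(\gamma)=(1-\eta)^{|\gamma|}\widehat F(\gamma).
\]
Equivalently, $f(y)$ is the average of $F(\pi(y+\xi)+v)$, where $v$ is uniform in
$H$ and $\xi$ contains each point independently with probability $\eta/2$. By
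(c), whenever $I(\Gamma)$ is defined,
\begin{equation}\label{eq:lip}
|f(y+I(\Gamma))-f(y)|\le1\qquad\text{for all }y.
\end{equation}

Let $\tm(\gamma)=\widehat f(\gamma)^2$ for $\gamma\in H^\perp$, and
$\tm(\gamma)=0$ otherwise. Thus $\tm\le m$. By \eqref{eq:light}, the forms
containing a given point have $m$-measure at most $1/4$. Hence
$\sum m(\gamma)|\gamma|\le Mn/4$, and the total mass of $\tm$ is at least
$V/2-2\eta Mn/4=V/2-n/(4d^2)$. Moreover, $k(1-\eta)^k\le1/\eta$ for all $k$, so
\begin{equation}\label{eq:second}
\sum_\gamma\tm(\gamma)|\gamma|^2\le n/\eta^2 .
\end{equation}

Apply Lemma~\ref{lem:sunflower} to $\tm$ with $C=M$. The constant
$\varepsilon\le1/(4d^2)$ and the function $g$ will be specified in the third
phase. We obtain $D$, $\Delta$, $\Lambda$, $Z$ and $\G$, with
\begin{equation}\label{eq:massG}
\tm(\G)\ge V/2-n/(2d^2).
\end{equation}
Let $\C$ be the set of all components of members of $\G$. The forms make up a
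subspace of $\Ft^\Omega$ of dimension at most $n$. By (iii), every $c\in\C$
agrees with a form outside $Z$. Therefore
\begin{equation}\label{eq:rank}
\dim\operatorname{span}\C\le n+|Z|\le2n .
\end{equation}

For $c\in\C$, let $[c]$ be the family of those $\gamma\in\G$ that have $c$ as a
component, and put
\[
f_c=\sum_{\gamma\in[c]}\widehat f(\gamma)\chi_\gamma,\qquad
w(c)=\Ex f_c^2=\tm([c])>0.
\]
By \eqref{eq:rank}, there is a set of at most $2n$ points of $\Omega$ meeting
every $c\in\C$. For each point $i$ we have $\sum_{c\ni i}w(c)\le1/4$. Hence
\begin{equation}\label{eq:sumw}
\sum_{c\in\C}w(c)\le n/2 .
\end{equation}

We say that $J\subseteq\Omega$ \emph{flips} $c$ if $|c\cap J|$ is odd. The
\emph{cost} of $J$ at $y\in\Ft^\Omega$ is
\[
\|J\|_y=\Big(\sum_{c\in\C:\ J\text{ flips }c}f_c(y)^2\Big)^{1/2}.
\]
Call $J$ \emph{cheap} if $\Ex_y\|J\|_y\le2/d$, where $y$ is uniform. Let $h_y(c)$
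be the minimum of $\|J\|_y$ over the cheap sets $J$ that flip $c$, or $\infty$ if
there is no such set. Note that $|f_c(y)|\le h_y(c)$. With the convention
$0/0=0$, we claim that
\begin{equation}\label{eq:greedy}
\Ex_y\sum_{c\in\C}\frac{f_c(y)^2}{h_y(c)}\le\frac{4n}d .
\end{equation}

To see this, regard each cheap set $J$ as the linear functional
$c\mapsto|c\cap J|\bmod2$ on $\operatorname{span}\C$. Among the cheap sets, fix a
basis $\mathcal B$ for the span of these functionals. By \eqref{eq:rank},
$|\mathcal B|\le2n$. Given $y$, choose another basis $J_1,J_2,\ldots$ greedily:
let $J_k$ have the smallest cost at $y$ among the cheap sets outside the span of
$J_1,\ldots,J_{k-1}$. The greedy algorithm produces a basis of minimum total cost
\cite{Ed71}, so $\sum_k\|J_k\|_y\le\sum_{J\in\mathcal B}\|J\|_y$.

If $h_y(c)<\infty$, assign $c$ to the first $k$ for which $J_k$ flips $c$. Every
cheap set flipping $c$ lies outside the span of $J_1,\ldots,J_{k-1}$, so
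$h_y(c)=\|J_k\|_y$. The components assigned to $k$ therefore contribute at most
$\|J_k\|_y$ to the sum in \eqref{eq:greedy}. Summing over $k$ and averaging over
$y$ gives the bound $|\mathcal B|\cdot2/d$, as claimed.

\medskip
\noindent\emph{Third phase: the costs add up.}
For $\gamma\in\G$, let $B(\gamma)$ be the set of points at distance at most $MD$
from $\gamma$ in $\Lambda$. Then $|B(\gamma)|\le u:=D(\Delta+1)^{MD}$. By
\eqref{eq:light}, for every $i\in\Omega$ and every $a$,
\begin{equation}\label{eq:spread}
\Pe\big(\gamma_a\in\G\text{ and }i\in B(\gamma_a)\big)
\le\frac{(\Delta+1)^{MD}}{4V}=O(1/n).
\end{equation}
Call $\Gamma$ \emph{regular} if $I(\Gamma)$ is defined, all the $\gamma_a$ belong
to $\G$, and the sets $B(\gamma_a)$ are pairwise disjoint. By (c),
\eqref{eq:spread} and the independence of the $\gamma_a$, for large $n$ we have
\begin{equation}\label{eq:regular}
\Pe(\text{all }\gamma_a\in\G,\text{ but }\Gamma\text{ is not regular})
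\le\beta^d/4+O(1/n)\le\beta^d/2 .
\end{equation}

Fix a regular $\Gamma$, and write $I=I(\Gamma)$, $U_a=B(\gamma_a)$ and
$U=\bigcup_aU_a$. Since $\gamma_a\in H^\perp$ and $\gamma_a(t(\Gamma))=1$,
property (c) shows that $|\gamma_a\cap I|$ is odd. Hence $I$ flips some component
of $\gamma_a$. Choose one such component. Join two points of $I$ if some member
of $\C$ contains both, and let $I_a$ be the connected part of $I$ that meets the
chosen component. Members of $\C$ have diameter less than $D$ in $\Lambda$, and
$|I|\le M$. Therefore
\begin{equation}\label{eq:local}
\text{if $c\in\C$ meets $I_a$, then $c\cap I=c\cap I_a$ and $c\subseteq U_a$.}
\end{equation}
In particular, $I_a$ flips a component of $\gamma_a$.

For $y\in\Ft^\Omega$, consider the following function of $\xi\subseteq U$:
\[
Q_y(\xi)=\frac{f(y+\xi)-f(y+\xi+I)}2=\sum_{c\subseteq U}q_c(y)\chi_c(\xi),
\qquad
q_c=\sum_{\substack{\gamma\cap U=c\\ |\gamma\cap I|\text{ odd}}}
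\widehat f(\gamma)\chi_\gamma .
\]
By \eqref{eq:lip}, its \emph{oscillation} $\max Q_y-\min Q_y$ is at most $1$. Let
$Q_{y,a}$ be the part of the sum with $\emptyset\ne c\subseteq U_a$. Let
$\rho(y)^2$ be the sum of $q_c(y)^2$ over the sets $c$ that meet at least two of
the $U_a$. By the Cauchy--Schwarz inequality, these sets contribute at most
$2^{du/2}\rho(y)$ to $|Q_y(\xi)|$.

The functions $Q_{y,a}$ depend on disjoint sets of variables, so the oscillation
of their sum is the sum of their oscillations. The oscillation of a function is
at least twice its standard deviation. We conclude that
\begin{equation}\label{eq:osc}
\sum_{a=1}^d\Big(\sum_{\emptyset\neq c\subseteq U_a}q_c(y)^2\Big)^{1/2}
\le\frac12+2^{du/2}\rho(y).
\end{equation}
Put
\[
\theta(y)^2=\sum_{a=1}^d\ \sum_{c\in\C:\ I_a\text{ flips }c}
\big(q_c(y)-f_c(y)\big)^2 .
\]
By \eqref{eq:local}, \eqref{eq:osc} and the triangle inequality,
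\begin{equation}\label{eq:add}
\sum_{a=1}^d\|I_a\|_y\le\frac12+\err(\Gamma,y),\qquad\text{where }\
\err(\Gamma,y)=2^{du/2}\rho(y)+\sqrt d\,\theta(y).
\end{equation}

It remains to bound the error, which we set to be $0$ if $\Gamma$ is not regular.
By orthogonality, $\Ex_y\rho^2$ is at most the $\tm$-measure of the forms meeting
two of the $U_a$. By \eqref{eq:spread} and independence, a given form $\gamma$
does so with probability $O(|\gamma|^2/n^2)$. Thus \eqref{eq:second} shows that
the contribution of $\rho$ to $\Ex_{\Gamma,y}\err^2$ is $O(1/n)$.

Next, let $I_a$ flip $c\in\C$, and compare the forms occurring in $q_c$ and in
$f_c$.

Suppose that $\gamma\in\G$ occurs in $q_c$. The component of $\gamma$ containing
$c$ lies in $U$ by \eqref{eq:local}, so it equals $c$. Hence a form that occurs
in $q_c$ but not in $f_c$ lies outside $\G$ and meets $I$. Such a form occurs for
only one $c$, namely $c=\gamma\cap U$.

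Suppose that $\gamma$ occurs in $f_c$ but not in $q_c$. Then $\gamma\setminus c$
meets $U\cup I$, so $\gamma$ is a member of $\G$ containing two distinct
nonadjacent points of $U\cup I$. Such a form occurs for at most $D$ sets $c$.

By orthogonality and (ii), it follows that
\[
\Ex_y\theta^2\le\tm\{\gamma\notin\G:\gamma\cap I\ne\emptyset\}
+D(du+M)^2g(\Delta).
\]
By (d), \eqref{eq:second} and the Cauchy--Schwarz inequality, the expectation of
the first term over $\Gamma$ is at most
\[
\frac{d^2}n\sum_{\gamma\notin\G}\tm(\gamma)|\gamma|
\le\frac{d^2}n\sqrt{\varepsilon n\cdot n/\eta^2}
=\frac{d^2\sqrt\varepsilon}\eta .
\]
The constants $M$ and $\eta$ were fixed before $\varepsilon$, so we can choose
$\varepsilon$ to make this as small as we wish. This determines $D$, and makes
$u$ a function of $\Delta$ alone. We then choose $g$ so that
$D(du+M)^2g(\Delta)$ is as small as we wish for every $\Delta$. This determines
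$\Delta_0$. Finally, we take $n$ large. In this way we ensure that
\begin{equation}\label{eq:err}
\Ex_{\Gamma,y}\err(\Gamma,y)^2\le\frac{\beta^d}{16(d^2+1)} .
\end{equation}

\medskip
\noindent\emph{Fourth phase: choosing the forms.}
For $c\in\C$, let $h(c)$ be the largest number in $[0,\infty]$ with
$\Pe_y(h_y(c)\ge h(c))\ge\beta_0$. The set $Y_c=\{y:h_y(c)\le h(c)\}$ then has
density greater than $1-\beta_0$. Let $f_c^0$ be the part of $f_c$ formed by the
$\gamma$ with $\deg\gamma\le d^2$, and put $w_0(c)=\Ex(f^0_c)^2$. Call $c$
\emph{tame} if $w_0(c)\ge w(c)/d^2$.

The function $f_c^0$ depends only on $\pi(y)$, which is uniform in $G$. In the
coordinates given by our fixed basis, it has degree at most $d^2$. So for a tame
$c$, H\"older's inequality and Theorem~\ref{thm:bonami} give
\begin{align*}
w_0(c)=\Ex f_cf^0_c
&\le\|f_c1_{Y_c}\|_2\sqrt{w_0(c)}
+\sqrt{w(c)}\cdot3^{d^2/2}\sqrt{w_0(c)}\cdot\beta_0^{1/4}\\
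&\le\|f_c1_{Y_c}\|_2\sqrt{w_0(c)}+w_0(c)/2 .
\end{align*}
Hence $\Ex f_c^21_{Y_c}\ge w_0(c)/4>0$. As $|f_c|\le h(c)$ on $Y_c$, this implies
$h(c)>0$. Together with \eqref{eq:greedy}, it also yields
\begin{equation}\label{eq:tame}
\sum_{c\text{ tame}}\frac{w_0(c)}{h(c)}\le\frac{16n}d .
\end{equation}

Remove the following forms from $\G$, in this order.
\begin{itemize}
\item Those with $\deg\gamma>d^2$. By \eqref{eq:deg}, their $\tm$-measure is at
most $n/(4d^2)$.
\item Those with more than $d^2$ components. By \eqref{eq:sumw}, their measure is
at most $n/(2d^2)$.
\item Those with a component that is not tame. Their measure is at most
$\sum_{c\text{ not tame}}w_0(c)\le n/(2d^2)$.
\item Those for which the sum of $1/h(c)$ over the components exceeds $d/2$. By
\eqref{eq:tame}, their measure is at most $32n/d^2$.
\end{itemize}
By \eqref{eq:massG}, the remaining forms have measure at least
$V/2-34n/d^2\ge V/4$.

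List the components of each remaining form $\gamma$ as
$c_1(\gamma),\ldots,c_\ell(\gamma)$, and define its \emph{type} to be the
sequence of integers $\lfloor1/h(c_j(\gamma))\rfloor$. There are at most
$(d+2)^{d^2}$ types. Fix a type $(k_1,\ldots,k_\ell)$ for which the family $\G^*$
of forms of that type has $m(\G^*)\ge\tm(\G^*)\ge V(d+2)^{-d^2}/4$. Note that
$\ell\le d^2$ and $\sum_jk_j\le d/2$.

Choose $y_1,\ldots,y_\ell\in\Ft^\Omega$ uniformly, independently of each other
and of $\Gamma$. Call a form $\gamma$ \emph{aligned} if $\gamma\in\G^*$ and
$h_{y_j}(c_j(\gamma))\ge h(c_j(\gamma))$ for every $j$. The probability that
$\gamma_1$ is aligned is at least $\beta_0^\ell\,m(\G^*)/V\ge\beta$. Given the
$y_j$, the forms $\gamma_a$ are independent. By Jensen's inequality, all of them
are aligned with probability at least $\beta^d$.

By \eqref{eq:err} and Markov's inequality, with probability at least
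$1-\beta^d/4$ the $\ell+1$ numbers $\Ex_y\err(\Gamma,y)$ and $\err(\Gamma,y_j)$
are all at most $1/2$. In view of \eqref{eq:regular}, there is an outcome in
which this holds, all the $\gamma_a$ are aligned, and $\Gamma$ is regular. For
this outcome, \eqref{eq:add} gives
\[
\sum_{a=1}^d\Ex_y\|I_a\|_y\le1
\qquad\text{and}\qquad
\sum_{a=1}^d\|I_a\|_{y_j}\le1\quad(1\le j\le\ell).
\]

By the first inequality, $I_a$ fails to be cheap for fewer than $d/2$ indices
$a$. Each $I_a$ flips $c_j(\gamma_a)$ for some $j$. If $I_a$ is also cheap, then
\[
\|I_a\|_{y_j}\ge h_{y_j}(c_j(\gamma_a))\ge h(c_j(\gamma_a))>\frac1{k_j+1}.
\]
By the second inequality, for a given $j$ this can happen for at most $k_j$
indices $a$. Altogether $d<d/2+\sum_jk_j\le d$, a contradiction. This completes
the proof of Theorem~\ref{thm:poincare}.
\end{proof}

\section{A remark: Codimension one}\label{sec:one}

For $d=1$, the threshold can be found exactly. We use Cvetkovi\'c's inertia
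bound, following the idea of Huang, Klurman and Pohoata \cite{HKP20}, who applied
it to Kleitman's diameter theorem. The bound says that an independent set in a
graph has size at most the number of nonnegative eigenvalues of the graph, and
also at most the number of nonpositive ones.

\begin{prop}\label{prop:one}
Let $n\ge2$ and $m=\lfloor n/2\rfloor$. If $A\subseteq\Ft^n$ has density greater
than $\frac12-\binom{2m}m2^{-2m-1}$, then $A+A$ contains a linear hyperplane.
This fails for some set of exactly this density.
\end{prop}

\begin{proof}
Suppose that $A+A$ contains no linear hyperplane. Then no form is $1$ on all of
$S=\Ft^n\setminus(A+A)$, so an odd number of distinct elements of $S$ sum to
zero. Take a minimal such set $\{s_0,\ldots,s_k\}$. It has no other linear
dependence, so its span $W$ has even dimension $k$, with $2\le k\le2m$.

On every coset of $W$, the set $A$ is independent in the graph joining $x$ to
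$x+s_0,\ldots,x+s_k$. The eigenvalues of this graph are the nonzero numbers
$k+1-2|J|$, where $J$ runs over the even subsets of $\{0,\ldots,k\}$. The number
of positive eigenvalues is
\[
\sum_{j\le k/2,\ j\text{ even}}\binom{k+1}j=2^{k-1}\pm\frac12\binom k{k/2}.
\]
So $A$ has density at most $\frac12-\binom k{k/2}2^{-k-1}$, which is increasing
in the even number $k$. This proves the first statement. For the second, take
the vectors with fewer than $m$ ones among the first $2m$ coordinates, and argue
as for Proposition~\ref{prop:niveau}.
\end{proof}

The niveau sets of Section~\ref{sec:main} have density
$1/2-(d+O(1))/\sqrt{2\pi n}$ for fixed $d$ and large $n$. We do not know whether
the constant $1/2500$ in Theorem~\ref{thm:main} can be raised to match them. Nor
do we know whether the theorem remains true, with some constant, when $d$ is
allowed to grow as fast as $\sqrt n$.

\end{document}
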